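\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The maximal unitary rank of a family of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the flat unitary summand of the Hodge bundle of a non-isotrivial family of smooth plane curves of degree $d\geq 4$ has rank at most $\lfloor (d-1)^2/4\rfloor$, and that this value occurs in every degree. In particular, the modified Xiao conjecture holds for plane sextics, while its analogue for the unitary rank fails in every degree $d\geq 7$.
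\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\pi\colon X\to B$ be a non-isotrivial fibration of a smooth complex projective surface over a curve, with fibres of genus $g\geq 2$. By a theorem of Fujita, proved in full by Catanese and Dettweiler \cite{CD1}, the Hodge bundle splits as
\[
\pi_*\omega_{X/B}=\mathcal A\oplus\mathcal U,
\]
with $\mathcal A$ ample and $\mathcal U$ unitary flat. The rank $u_\pi$ of $\mathcal U$ is the \emph{unitary rank} of $\pi$. It is at least the relative irregularity $q_\pi=q(X)-g(B)$, which is the dimension of the fixed part of the Jacobians of the fibres.

How large these numbers can be is a question that goes back to Xiao. He proved that $q_\pi\leq (g+1)/2$ if $B=\PP^1$ \cite{X1}, and that $q_\pi\leq (5g+1)/6$ in general \cite{X2}. His conjecture that the first bound always holds was disproved by Pirola \cite{P}. Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} then proposed the \emph{modified Xiao conjecture}
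\begin{equation}\label{eq:xiao}
q_\pi\leq\left\lceil \frac{g+1}{2}\right\rceil ,
\end{equation}
and proved that $q_\pi\leq g-c$, where $c$ is the Clifford index of a general fibre. For $u_\pi$ the analogue of \eqref{eq:xiao} is false, by examples of Catanese--Dettweiler \cite{CD2} and Lu \cite{Lu} in which $c\leq 1$.

Smooth plane curves of degree $d$ are a natural test case, since their Clifford index $d-4$ is small compared with their genus $g=\binom{d-1}{2}$. For $d\geq5$, Favale, Naranjo and Pirola \cite{FNP} showed that $q_\pi\leq g-d+3$, which gives \eqref{eq:xiao} for quintics. Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST} extended the bounds $g-c$ and $g-d+3$ to $u_\pi$. They also raised the problem of understanding the unitary rank when the Clifford index is not the general one.

\subsection{Description of the main result}
We determine the optimal bound for plane curves.

\begin{theorem}\label{thm:main}
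Let $d\geq 4$.
\begin{enumerate}
\item If $\pi$ is a non-isotrivial fibration whose general fibre is a smooth plane curve of degree $d$, then
\[
u_\pi\leq\left\lfloor\frac{(d-1)^2}{4}\right\rfloor
= g-\left\lfloor\frac{(d-2)^2}{4}\right\rfloor .
\]
\item There is a semistable fibration of this kind for which equality holds.
\end{enumerate}
\end{theorem}

This improves on the bound of \cite{FNP,GST} for every $d\geq 6$. That bound comes from the rank of the Kodaira--Spencer class. In our extremal families this rank is at most $d-2$ (Remark~\ref{rem:first}), so Theorem~\ref{thm:main} requires higher derivatives of the periods.

\subsection{Consequences}
Since $q_\pi\leq u_\pi$ and $(d-1)^2/4=g/2+(d-1)/4$, we obtain the following.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}(1), one has $q_\pi\leq g/2+(d-1)/4$. In particular $q_\pi\leq 6$ for $d=6$, so the modified Xiao conjecture holds for plane sextics.
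\end{corollary}

We do not prove \eqref{eq:xiao} for $d\geq 7$. By Theorem~\ref{thm:main}(2), a proof in these degrees has to distinguish the trivial summand of the Hodge bundle from the unitary one.

For hyperelliptic fibrations one has $u_\pi\leq (g+1)/2$, by work of Cai and of Lu--Zuo (see \cite[Section 1]{GST}). No other value of the Clifford index forces a bound of Xiao's type.

\begin{corollary}\label{cor:cliff}
For every $c\geq 1$ there is a non-isotrivial fibration whose general fibre has Clifford index $c$ and for which $u_\pi>\lceil (g+1)/2\rceil$.
\end{corollary}

\subsection{Sketch of the proof}
Write the family locally as $F=0$, with $F$ depending on a parameter $t$. Flat holomorphic forms span a space $V$ of polynomials of degree $d-3$. This space lies in the ideal $I$ of polynomials that multiply $\partial F/\partial t$ into the Jacobian ideal. We first estimate the Hilbert function of $I$. The estimate proves the theorem unless $I$ contains a form $s$ of degree $e\leq (d-2)/2$.

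On multiples of $s$, the Gauss--Manin connection is a differential operator on the plane with poles along $s=0$. Suppose for simplicity that $s$ is linear and that the operator is transverse to this line. It then lowers the order of vanishing along the line by two, with one exception: a form vanishing to order one does not acquire a pole. Hence a form whose first $j$ derivatives are regular cannot vanish to order exactly $0,2,\dots,2j-2$. These orders account for about half of all polynomials. On the other hand, the Hilbert function of $I$ shows that each further regular derivative costs at most one condition on $V$. Comparing the two counts gives the bound.

For general $e$ the count proceeds in steps of length $2e$, and it can miss the bound by as much as $e^2/4$. We recover this loss from the commutator of the connection with a pencil of lines.

Playing differentiation in a parameter against a count of sections by order of vanishing is an idea from the theory of Seshadri constants, due to Ein--K\"uchle--Lazarsfeld \cite{EKL} and Nakamaye \cite{N}. The Jacobian ring was brought to the present problem in \cite{FNP}. A description of $\mathcal U$ through higher order data appears in \cite{GT}.

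\subsection{Notation and terminology}
Throughout, $n=d-3$ and $N=d-2$. Subscripts on graded modules denote graded pieces. For a function $h$ on the integers, $\Delta h(m)=h(m)-h(m-1)$. We identify a triple $D=(D_0,D_1,D_2)$ of rational functions with the derivation $\sum D_i\,\partial/\partial x_i$, and put $\dv D=\sum\partial D_i/\partial x_i$.

\subsection{Organization of the paper}
Section 2 translates the problem into commutative algebra and bounds the Hilbert function of $I$. Section 3 proves the upper bound. Section 4 contains the extremal families and the proof of Corollary~\ref{cor:cliff}.

\section{Flat sections and the Jacobian ideal}

\subsection{The Gauss--Manin connection}
We use two standard facts.

First, over a disc in the smooth locus of $\pi$, the bundle $\mathcal U$ has a frame that is horizontal for the Gauss--Manin connection. If $\pi$ is semistable, then conversely every horizontal local section of the Hodge bundle lies in $\mathcal U$. See \cite{CD1} and \cite[Section 2.1]{GST}.

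The second is Griffiths' description of the cohomology of a smooth plane curve $F=0$ \cite{G}. Let $\Omega$ be the contraction of $dx_0\wedge dx_1\wedge dx_2$ with the Euler field. The map $A\mapsto\Res(A\Omega/F)$ identifies the forms of degree $n$ with $H^{1,0}$. For $Q$ of degree $n+d$, the class $\Res(Q\Omega/F^2)$ lies in $H^{1,0}$ if and only if $Q=E(F)$ for a triple $E$ of forms of degree $n+1$. In that case it equals $\Res((\dv E)\Omega/F)$.

Let $\pi$ be as in Theorem~\ref{thm:main}(1). Over a small general disc with coordinate $t$, its fibres are given by a form $F$ of degree $d$ with holomorphic coefficients. Let $k$ be an algebraic closure of the field of meromorphic functions on the disc. The derivation $\partial=d/dt$ extends to $k$, and we let it act on $S=k[x_0,x_1,x_2]$ coefficientwise. Put
\[
J=\Big(\frac{\partial F}{\partial x_0},\frac{\partial F}{\partial x_1},\frac{\partial F}{\partial x_2}\Big),\qquad G=\partial F,\qquad I=(J:G).
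\]
Since $J_d$ is the tangent space to the $\mathrm{GL}_3$-orbit of $F$ and $\pi$ is not isotrivial, we have $G\notin J$.

\begin{proposition}\label{prop:V}
There are a $k$-subspace $V\subseteq I_n$ of dimension $u_\pi$ and an additive map $\nabla\colon V\to V$ with the following properties.
\begin{enumerate}
\item $\nabla(\lambda A)=\lambda\nabla A+(\partial\lambda)A$ for $\lambda\in k$ and $A\in V$.
\item If $A\in V$ and $AG=E(F)$ with $E\in S_{n+1}^{\oplus3}$, then $\nabla A=\partial A-\dv E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be spanned by the polynomials corresponding to a horizontal frame of $\mathcal U$. Define $\nabla$ by (1) and by requiring that it kill these polynomials. If $A$ is one of them, then
\[
\Res\big((\partial A)\Omega/F\big)-\Res\big(AG\,\Omega/F^2\big)=0 .
\]
Hence $AG=E(F)$ for some $E$, and $\partial A=\dv E$. The triple $E$ is unique, because the partial derivatives of $F$ have no syzygy with coefficients of degree $n+1<d-1$. Both sides of the formula in (2) obey the rule (1), so the formula holds on all of $V$.
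\end{proof}

We write
\[
p=g-u_\pi=\dim S_n/V .
\]
Our goal is the inequality $p\geq\lfloor N^2/4\rfloor$.

\subsection{The Hilbert function of $I$}
The ring $S/J$ is an Artinian complete intersection of socle degree $3d-6$. Therefore $S/I$ is an Artinian Gorenstein ring of socle degree $2n$. Let $h$ be its Hilbert function, and let $e\geq1$ be the least degree of a nonzero form in $I$.

By Stanley \cite{St}, the Hilbert function of any graded Artinian Gorenstein quotient of $S$ is symmetric and unimodal. In particular
\begin{equation}\label{eq:first}
p\geq h(n)\geq h(n-1)=h(n+1).
\end{equation}
The next lemma is a statement of ``decreasing type'', in the spirit of Davis' theorem on points in the plane \cite{D}. It rests on the fact that $I$ contains a regular sequence of three forms of degree $n+2$.

\begin{lemma}\label{lem:hilb}
\leavevmode
\begin{enumerate}
\item If $e\leq N/2$, then $h(n-1)\geq e(N-e)$. If $e>N/2$, then $h(n-1)\geq\lfloor N^2/4\rfloor$.
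\item No nonconstant form divides all elements of $I_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The minimal free resolution of $S/I$ has the shape
\[
0\longrightarrow S(-2n-3)\xrightarrow{\ \omega\ }P_2\xrightarrow{\ \psi\ }P_1\longrightarrow S .
\]
Fix homogeneous bases. As $S/I$ is Gorenstein, the coordinates of $\omega$ form a minimal system of generators of $I$.

Let $e\leq m\leq n$. Let $P_i'\subseteq P_i$ be spanned by the basis vectors of degree at most $m$, and let $a$ and $b$ be the ranks of $P_1'$ and $P_2'$. Then $\psi(P_2')\subseteq P_1'$, and the image of $P_1'$ in $S$ is the nonzero ideal $I'$ generated by $I_{\leq m}$. Comparing Hilbert series gives
\[
\Delta^2h(m)=1-a+b .
\]
The coordinates of $\omega$ along $P_2'$ have degree at least $n+3$. So the remaining coordinates generate an ideal containing $J$, and they have no common zero in $\PP^2$. It follows that $\psi$ is injective on $P_2'$. Thus $b\leq a-1$, that is, $\Delta^2h(m)\leq0$.

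We claim that $I'$ is principal if equality holds. Suppose that $b=a-1$, and take an element $\psi(v)$ of the kernel of $P_1'\to I'$. This kernel has rank $b$, so $\lambda v-\nu\omega\in P_2'$ for some $\lambda,\nu\in S$ with $\lambda\neq0$. The coordinates of $\omega$ outside $P_2'$ have no common factor, so $\lambda$ divides $\nu$. Hence $\psi(v)\in\psi(P_2')$. We obtain exact sequences
\begin{gather*}
0\to P_2'\to P_1'\to I'\to0,\\
0\to S(-2n-3)\to P_2/P_2'\to P_1/P_1'\to I/I'\to0 .
\end{gather*}
The first shows that $I'$ is saturated. In the second, the left-hand map vanishes nowhere on $\PP^2$, and $I/I'$ defines the same sheaf as $S/I'$. This sheaf therefore has a locally free resolution of length one, so the ideal sheaf of $I'$ is invertible. The claim follows.

Now let $0\leq m\leq n-1$. If $m<e$, then $\Delta h(m)=m+1$. If $m\geq e$ and $I_{\leq m}$ generates a principal ideal, then $\Delta h(m)=e$. In the remaining case the claim gives
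\[
\Delta h(m)>\Delta h(m+1)>\dots>\Delta h(n)\geq0,
\]
so that $\Delta h(m)\geq n-m$. Setting $\varepsilon=\min\{e,\lfloor N/2\rfloor\}$, we conclude that
\[
h(n-1)\geq\sum_{m=0}^{n-1}\min\{m+1,\,e,\,n-m\}=\varepsilon(N-\varepsilon).
\]

(2) Suppose that a form $f$ of degree $\delta\geq1$ divides all of $I_{n+1}$. Then it divides all of $I_m$ for $m\leq n+1$, and in these degrees
\[
h(m)=\dim(S/fS)_m+h'(m-\delta),
\]
where $h'$ is the Hilbert function of $S/(I:f)$. This ring is zero or Gorenstein of socle degree $2n-\delta$. Symmetry and unimodality give $h'(n+1-\delta)\geq h'(n-1-\delta)$. Hence $h(n+1)>h(n-1)$, contrary to \eqref{eq:first}.
\end{proof}

\section{Differentiation and orders of vanishing}

If $e>N/2$, the desired inequality follows from \eqref{eq:first} and Lemma~\ref{lem:hilb}. In this section we assume that $e\leq N/2$.

Fix a nonzero $s\in I_e$ and write
\[
sG=D(F),\qquad D\in S_{e+1}^{\oplus3}.
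\]
For every integer $m$ we have
\begin{equation}\label{eq:curve}
\dim(S/sS)_m\geq e(m+1)-\binom e2,
\end{equation}
with equality for $m\geq e-2$. Thus \eqref{eq:first} and Lemma~\ref{lem:hilb} give
\begin{equation}\label{eq:cost}
\dim(I/sS)_n\leq\binom{e+1}2,\qquad \dim(I/sS)_{n+1}\leq\binom{e+1}2+e .
\end{equation}
Define an operator on homogeneous rational functions by
\[
TA=\partial A-\dv(AD/s).
\]
It preserves degrees, and by Proposition~\ref{prop:V} it agrees with $\nabla$ on $V\cap sS$.

\subsection{The operator along its polar curve}
Let $f$ be an irreducible factor of $s$. Write $x=(x_0,x_1,x_2)$, and let $\times$ denote the cross product. We first observe that
\begin{equation}\label{eq:nonradial}
x\times D\not\equiv0\pmod f .
\end{equation}
Otherwise Euler's formula gives $d\cdot D_iF\equiv x_iD(F)\equiv0\pmod f$ for all $i$. Since $f$ does not divide $F$, it divides every $D_i$. Then $s/f\in I$, against the choice of $e$.

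We call $f$ \emph{tangent} if $f$ divides $D(f)$, and \emph{transverse} otherwise. Let $s'$ be the product of the transverse factors, each taken once, and let $e'=\deg s'$. Let $e''$ be the total degree of the tangent factors, counted with their multiplicities in $s$. Put
\[
w=ss',\qquad \sigma_j=w^{j-1}s\quad(j\geq1),\qquad \kappa=e\deg w+e''=e^2+ee'+e''.
\]
As $e'+e''\leq e$, we have $\kappa\leq2e^2$.

Given linear forms $\ell_1,\ell_2\in S_1$, set
\[
\beta=\ell_2D(\ell_1)-\ell_1D(\ell_2),\qquad
\Phi_j(A)=\ell_2T^j(\ell_1A)-\ell_1T^j(\ell_2A).
\]
We call the pair $(\ell_1,\ell_2)$ \emph{admissible} if $\ell_1\ell_2\beta$ is coprime to $s$.

\begin{lemma}\label{lem:local}
Let $W\subseteq S_m$ be a $k$-subspace, and let $i\geq0$, $j\geq1$.
\begin{enumerate}
\item If $W\subseteq w^iS$ and $T^iW\subseteq sS$, then $W\cap w^isS$ has codimension at most $ie''$ in $W$.
\item Let $(\ell_1,\ell_2)$ be admissible. If $W\subseteq\sigma_jS$ and $\Phi_j(W)\subseteq sS$, then $W\cap\sigma_jsS$ has codimension at most $(j-1)e''$ in $W$.
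\item Let $(\ell_1,\ell_2)$ be admissible, and let $P$ be a zero of $\beta$ lying on a transverse component of $\{s=0\}$ and on no other component. If $A\in\sigma_jS$ is homogeneous and $\Phi_j(A)\in S$, then $\Phi_j(A)$ vanishes at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2) and (3), put $z=\ell_1/\ell_2$. Then $\Phi_j(A)=\ell_2[T^j,z](\ell_2A)$ and
\begin{equation}\label{eq:comm}
[T^j,z]=\sum_{l=0}^{j-1}T^l\,[T,z]\,T^{j-1-l},\qquad [T,z]=\partial z-\frac{\beta}{\ell_2^2\,s}.
\end{equation}
Fix an irreducible factor $f$ and write $s=f^\mu s_1$ with $f\nmid s_1$. Consider a homogeneous function $A=f^\nu a$ with $\ord_fa\geq0$. The symbol $O(f^l)$ stands for terms of order at least $l$ along $f$.

\smallskip
\emph{Case 1: $f$ is transverse.} A direct computation gives
\begin{equation}\label{eq:trans}
TA=-(\nu-\mu)\frac{D(f)}{s_1}\,a\,f^{\nu-\mu-1}+O(f^{\nu-\mu}).
\end{equation}
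So $T$ lowers every order greater than $\mu$ by exactly $\mu+1$. If $\ord_fA\geq i(\mu+1)=\ord_fw^i$, it follows that
\[
\ord_fT^iA=\ord_fA-\ord_fw^i .
\]
In the situation of (1), every $A\in W$ therefore satisfies $\ord_fA\geq\ord_f(w^is)$.

Next let $\nu\geq\ord_f\sigma_j=j(\mu+1)-1$. In each summand of \eqref{eq:comm}, every occurrence of $T$ acts on a function of order greater than $\mu$. All the integer factors supplied by \eqref{eq:trans} are thus positive, and the leading terms of the summands cannot cancel. We get
\begin{equation}\label{eq:lead}
\Phi_j(A)=(-1)^j\,C\,\frac{\beta\,D(f)^{j-1}}{s_1^{\,j}}\,a\,f^{\nu-\ord_f\sigma_j}
+O\big(f^{\nu-\ord_f\sigma_j+1}\big)
\end{equation}
with a positive integer $C$. In the situation of (2), every $A\in W$ therefore satisfies $\ord_fA\geq\ord_f(\sigma_js)$. Taking $\nu=\ord_f\sigma_j$ in \eqref{eq:lead} and restricting to $f=0$ proves (3).

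\smallskip
\emph{Case 2: $f$ is tangent.} Now $D$ induces a derivation $\bar D$ of the fraction field of $S/fS$. By \eqref{eq:nonradial} it is nonzero on the elements of degree zero, which form the function field of the curve $f=0$. We have
\[
TA=f^{\nu-\mu}\Big(-\frac{D(a)}{s_1}+\lambda_\nu a\Big)+O(f^{\nu-\mu+1}),
\]
where $\ord_f\lambda_\nu\geq0$ and $\lambda_\nu$ does not depend on $a$.

Hence the coefficient of $f^{\nu-i\mu}$ in $T^iA$ is obtained from the class $\bar a$ of $a$ modulo $f$ by a differential operator with top term $(-1/s_1)^i\bar D^i$. The homogeneous $\bar a$ of a given degree form a line over the function field of the curve. On this line the operator is an ordinary linear differential operator of order $i$. Its kernel has dimension at most $i$ over the field of constants, which is $k$.

In the same way, the coefficient of $f^{\nu-j\mu}$ in $\Phi_j(A)$ is given, up to the factors $\ell_2$, by the commutator of $z$ with an operator of order $j$. Since $\bar D(z)\neq0$, this commutator has order exactly $j-1$, and its kernel has dimension at most $j-1$.

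Filter $W$ by the order along $f$. In (1), each of the $\mu$ graded pieces with $i\mu\leq\nu<(i+1)\mu$ injects into a kernel of the first kind. In (2), each of the $\mu$ graded pieces with $j\mu\leq\nu<(j+1)\mu$ injects into a kernel of the second kind. So the required divisibility along $f$ imposes at most $i\mu$ conditions on $W$ in (1), and at most $(j-1)\mu$ in (2). Summing over the tangent factors finishes the proof.
\end{proof}

\subsection{Counting conditions}
Put $U_0=V$ and
\[
U_j=\{A\in V\mid A,\nabla A,\dots,\nabla^{j-1}A\in sS\}.
\]
By the Leibniz rule, $U_j$ is a $k$-subspace and the map
\begin{equation}\label{eq:linear}
U_j\longrightarrow(I/sS)_n,\qquad A\longmapsto\nabla^jA \bmod s,
\end{equation}
is $k$-linear. Its kernel is $U_{j+1}$, so \eqref{eq:cost} yields
\begin{equation}\label{eq:codim}
\dim V/U_j\leq j\binom{e+1}{2}.
\end{equation}
For $A\in U_j$ we have $\nabla^iA=T^iA$ whenever $i\leq j$. Let $\theta_j\geq0$ be the codimension of $U_j\cap\sigma_jS$ in $(\sigma_jS)_n$.

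\begin{proposition}\label{prop:tower}
For every $j\geq1$,
\[
p\ \geq\ \sum_{i=0}^{j-1}\big(e(N-e)-i\kappa\big)+\theta_j\ \geq\ je(N-je)+\theta_j .
\]
\end{proposition}

\begin{proof}
Filter $S_n$ by the ideals
\[
S\supseteq sS\supseteq wS\supseteq wsS\supseteq\dots\supseteq w^{j-1}S\supseteq\sigma_jS\supseteq0 .
\]
The codimension of $U_j$ in $S_n$ is the sum of the codimensions of its graded pieces. For $i<j$, Lemma~\ref{lem:local}(1) applies to $U_j\cap w^iS$. It shows that the piece of $U_j$ inside
\[
(w^iS/w^isS)_n\cong(S/sS)_{n-i\deg w}
\]
has dimension at most $ie''$. Using \eqref{eq:curve}, we find
\[
\dim S_n/U_j\geq\sum_{i=0}^{j-1}\Big(eN-\binom e2-i\kappa\Big)+\theta_j .
\]
Subtracting \eqref{eq:codim} gives the first inequality. The second follows from $\kappa\leq2e^2$.
\end{proof}

This suffices when some multiple of $e$ is at distance less than $1$ from $N/2$. The next proposition covers the other cases.

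\begin{proposition}\label{prop:gain}
If $j\geq1$ and $y=N/2-je$ is positive, then
\[
p>je(N-je)+e(y-1).
\]
\end{proposition}

\begin{proof}
\emph{Case 1: all factors of $s$ are tangent.} Then $\kappa=e^2+e$. We apply the first inequality of Proposition~\ref{prop:tower} with $j+1$ in place of $j$. Its first $j$ summands add up to at least $je(N-je)$. The last one is
\[
e(N-e)-j(e^2+e)=e\big(2y-e+j(e-1)\big)\geq e(2y-1)>e(y-1).
\]

\emph{Case 2: $s$ has a transverse factor.} By Lemma~\ref{lem:hilb}(2) we can choose a point $P$ on the corresponding component, and on no other, at which some element of $I_{n+1}$ does not vanish.

We first find an admissible pair with $\beta(P)=0$. If $O$ is the common zero of $\ell_1$ and $\ell_2$, then $\beta=O\cdot(x\times D)$ up to a nonzero scalar. For an irreducible factor $f$ of $s$, the points $O$ for which $f$ divides $\beta$ form a linear subspace $\Lambda_f\subseteq\PP^2$. It is proper by \eqref{eq:nonradial}.

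If $\Lambda_f$ is a line, then along $f=0$ the vector $x\times D$ is proportional to the equation of this line. The identities $x\cdot(x\times D)=D\cdot(x\times D)=0$ then show that $\Lambda_f=\{f=0\}$ and that $f$ is tangent. In particular such a line does not contain $P$. On the other hand, the condition $\beta(P)=0$ holds for all $O$ on some line through $P$. A general point $O$ of that line lies in no $\Lambda_f$, and two general linear forms vanishing at $O$ give the required pair.

Now consider
\[
L=\{A\in(\sigma_jS)_{n-1}\mid \ell_1A,\ \ell_2A\in U_j\}.
\]
It has codimension at most $2\theta_j$ in $(\sigma_jS)_{n-1}$. For $A\in L$ we have
\[
\Phi_j(A)=\ell_2\nabla^j(\ell_1A)-\ell_1\nabla^j(\ell_2A)\in I_{n+1}.
\]
The induced map $L\to(I/sS)_{n+1}$ is $k$-linear, because \eqref{eq:linear} is. By Lemma~\ref{lem:local}(3) its image consists of classes vanishing at $P$, so it is not surjective. By \eqref{eq:cost} its rank is therefore less than $\binom{e+1}2+e$. Applying Lemma~\ref{lem:local}(2) to its kernel, we obtain
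\[
\dim L<\dim(\sigma_jsS)_{n-1}+(j-1)e''+\binom{e+1}2+e .
\]
Since $\deg\sigma_j=(j-1)\deg w+e$, inequality \eqref{eq:curve} now gives
\begin{align*}
2\theta_j&>\dim(S/sS)_{n-1-\deg\sigma_j}-(j-1)e''-\binom{e+1}2-e\\
&\geq e(N-2e-2)-(j-1)\kappa\\
&\geq e(N-2je-2)=2e(y-1).
\end{align*}
The statement follows from Proposition~\ref{prop:tower}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
As $p$ is an integer, it is enough to show that $p>N^2/4-1$. We have reduced to the case $e\leq N/2$. Put
\[
j=\lfloor N/(2e)\rfloor\geq1,\qquad y=N/2-je\in[0,e).
\]
Then $je(N-je)=N^2/4-y^2$.

If $y<1$, Proposition~\ref{prop:tower} gives $p\geq N^2/4-y^2>N^2/4-1$.

If $y>e-1$, the same proposition with $j+1$ gives $p\geq N^2/4-(e-y)^2>N^2/4-1$.

If $1\leq y\leq e-1$, Proposition~\ref{prop:gain} gives
\[
p>\frac{N^2}4-y^2+e(y-1)=\frac{N^2}4-1+(y-1)(e-1-y)\geq\frac{N^2}4-1. \qedhere
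\]
\end{proof}

\section{Families of large unitary rank}

We combine two sources of flat forms. One is pull-back from a fixed curve. The other, used in \cite{CD2,Lu}, is an eigenspace of a cyclic group of automorphisms that happens to be purely of type $(1,0)$. In this section $x$ and $y$ are affine coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Fix a complex polynomial $R$ of degree $\lfloor d/2\rfloor\geq2$ with simple roots $r_1,r_2,\dots$, and consider the curves
\[
C_t\colon\quad y^d=R(x^2+t),\qquad R(t)\neq0 .
\]
Homogenized to degree $d$, the right-hand side is a binary form with $d$ distinct roots. So the projective closure of $C_t$ is a smooth plane curve of degree $d$.

The group $\mu_d$ acts by $y\mapsto\zeta y$. The branch points of the quotient map include $\pm\sqrt{r_1-t}$ and $\pm\sqrt{r_2-t}$, whose cross-ratio varies with $t$. A fixed curve of genus at least two has only finitely many groups of automorphisms, so the family is not isotrivial.

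A basis of $H^{1,0}(C_t)$ is
\[
\omega_{ij}=\frac{x^iy^j\,dx}{y^{d-1}},\qquad i,j\geq0,\quad i+j\leq N-1 .
\]
The forms with $i$ odd span the part invariant under $x\mapsto-x$. This part is pulled back from the fixed curve $y^d=R(v)$, so it is flat. Its dimension is
\[
(N-1)+(N-3)+\dots=\lfloor N^2/4\rfloor .
\]

The element $\zeta\in\mu_d$ multiplies $\omega_{ij}$ by $\zeta^{j+1}$, where $1\leq j+1\leq d-2$. The character $\zeta^{-1}$ therefore does not occur in $H^{1,0}$, and the character $\zeta$ does not occur in $H^{0,1}$. Thus the forms $\omega_{i0}$ span a full eigenspace of $H^1(C_t,\mathbb C)$, which is flat as well. Among them, $\lceil N/2\rceil$ have $i$ even.

Let $\pi$ be a semistable model of the family over a finite cover of the $t$-line. Then
\[
u_\pi\geq\left\lfloor\frac{N^2}4\right\rfloor+\left\lceil\frac N2\right\rceil=\left\lfloor\frac{(d-1)^2}4\right\rfloor,
\]
and equality holds by part (1).
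\end{proof}

\begin{remark}\label{rem:first}
Let $F(x,y,z)$ be the homogeneous equation of $C_t$. Then $2x\,\partial F/\partial t=z^2\,\partial F/\partial x$, so $x\in I$. Cup product with the Kodaira--Spencer class therefore has rank $h(n)\leq d-2$, although the ample summand has rank $\lfloor(d-2)^2/4\rfloor$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:cliff}]
For $c\geq3$, apply Theorem~\ref{thm:main}(2) with $d=c+4\geq7$. Then $u_\pi\geq g/2+(d-2)/4>g/2+1$.

For $c=1$, take the examples of \cite{CD2,Lu}. They have Clifford index at most $1$ (see \cite[Section 1]{GST}), and they are not hyperelliptic because $u_\pi>(g+1)/2$.

For $c=2$, let $m\geq2$ and take a semistable model of the family
\[
y^{4m+1}=(x^2+t)^2-1 .
\]
It has genus $g=6m$, and it is non-isotrivial by the cross-ratio argument above. The holomorphic forms have the basis $x^{i-1}dx/y^j$ with $1\leq j\leq4m$ and $1\leq i<4j/(4m+1)$. The $2m$ forms with $i=2$ come from a fixed curve. For each of the $m$ values $j>3m$, the three forms $i=1,2,3$ span a full eigenspace of $\mu_{4m+1}$. Hence
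\[
u_\pi\geq4m>3m+1=\lceil(g+1)/2\rceil .
\]

The function $y$ has degree $4$, so the Clifford index is at most $2$. The general fibre is not hyperelliptic, again because $u_\pi>(g+1)/2$. It is not trigonal, since pencils of degrees $3$ and $4$ would force $g\leq6$. Nor is it a plane quintic, since $g\geq12$. Its Clifford index is therefore $2$.
\end{proof}

\end{document}
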